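# Factors in random subgraphs of the cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spanning subgraphs of the random graph obtained by keeping each edge of the $n$-cube independently with probability $p$. Condon, Espuny Díaz, Girão, Kühn and Osthus conjectured that for $p>1/2$ its vertices can be partitioned into cycles of any fixed length $2^\ell$. We prove this, with the cycle replaced by any connected graph $H$ that tiles a cube. The result holds in the hitting time sense: an $H$-factor appears as soon as every vertex lies in a copy of $H$. Likewise, as soon as the minimum degree is two, the graph contains every spanning union of even cycles of length at least six.

We also answer a question of the same authors about small $p$. For every fixed $p>0$, with high probability every way of adding edges of the cube that raises the minimum degree to a constant $M(p)$ gives a Hamiltonian graph. The proofs adapt the parallel relation that Kahle, Paquette and Roldán used to compute fundamental groups of random cubical complexes.

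## 1. Introduction

Let $Q^n$ be the graph on $\{0,1\}^n$ in which two vertices are adjacent when they differ in one coordinate. The random cubical graph $Q(n,p)$ keeps each edge of $Q^n$ independently with probability $p$. An event holds *with high probability* (w.h.p.) if its probability tends to $1$ as $n\to\infty$.

For fixed $p<1/2$ there are isolated vertices w.h.p. For several spanning structures this obstruction determines the threshold.

**Theorem 1.1.** *Fix $p>1/2$. Then w.h.p. $Q(n,p)$ is connected (Burtin [5], Erdős–Spencer [9]), has a perfect matching (Bollobás [4]), and has a Hamilton cycle (Condon, Espuny Díaz, Girão, Kühn and Osthus [6]).*

An *$H$-factor* of a graph is a family of vertex-disjoint copies of $H$ that covers every vertex. The proof in [6] covers almost all vertices by disjoint subcubes and absorbs the others into one long cycle. It does not produce factors with bounded components, and its authors posed the following problem.

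**Conjecture 1.2** ([6, Conjecture 1.4]). *Fix $\varepsilon>0$ and $\ell\ge2$. If $p\ge 1/2+\varepsilon$, then w.h.p. $Q(n,p)$ has a $C_{2^\ell}$-factor.*

Later work has treated long cycles and cycle lengths for $p$ of order $1/n$ [1, 2, 3], and perfect matchings in other product graphs [7]. To our knowledge, Conjecture 1.2 has remained open for every $\ell$.

Call $H$ *admissible* if it is a connected subgraph of some cube and its order is a power of two greater than $1$. For a connected graph with an edge, these conditions are necessary for $Q^n$ itself to have an $H$-factor. Call a subgraph of $Q^n$ *universal* if it contains every disjoint union of even cycles with $2^n$ vertices in total. Call it *$6$-universal* if it contains every such union in which all cycles have length at least $6$.

Either half of our first result implies Conjecture 1.2.

**Theorem 1.3.** *Fix $p>1/2$ and an admissible graph $H$. Then w.h.p. $Q(n,p)$ has an $H$-factor and is universal.*

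There is also a process version. Give the edges of $Q^n$ independent uniform labels in $[0,1]$, and let $Q_p$ consist of the edges with label at most $p$. Define the stopping times
$$\tau_2=\inf\{p:\ Q_p\text{ has minimum degree at least }2\},$$
$$\tau_H=\inf\{p:\ \text{every vertex of }Q_p\text{ lies in a copy of }H\}.$$

**Theorem 1.4.** *Fix an admissible graph $H$. With high probability:*

1. *$Q_{\tau_H}$ has an $H$-factor;*
2. *$Q_{\tau_2}$ is $6$-universal;*
3. *$Q_{\tau_{C_4}}$ is universal.*

None of these properties can hold earlier. Part (1) for a single edge is the hitting time theorem of [4]. Part (2) contains the hitting time theorem for a Hamilton cycle from [6]. The special role of $4$-cycles is real, since $\tau_2<\tau_{C_4}$ w.h.p. (Proposition 5.1).

For smaller $p$ we ask what happens once the low degrees are repaired. A *supergraph* of $G$ will mean a graph $G'$ with $G\subset G'\subset Q^n$. By [6, Theorem 1.7], for any fixed $p>0$, the union of $Q(n,p)$ with a given subgraph of linear minimum degree is Hamiltonian w.h.p. After their Theorem 1.8, the authors ask whether this holds for all such subgraphs simultaneously. The answer is yes, and constant minimum degree is enough.

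**Theorem 1.5.** *Fix $p\in(0,1)$ and an admissible graph $H$. There are constants $M=M(p)$ and $\Lambda=\Lambda(p,H)$ such that w.h.p. $G\sim Q(n,p)$ has the following properties.*

1. *Every supergraph of $G$ with minimum degree at least $M$ is $6$-universal, and in particular Hamiltonian.*
2. *Every supergraph of $G$ with minimum degree at least $\Lambda\sqrt n$ has an $H$-factor and is universal.*

In Section 5 we show that $M$ must depend on $p$, and that the order $\sqrt n$ is best possible when $p<1/2$.

### Discussion

For $G(n,p)$, the counterparts of these problems are treated by Johansson, Kahn and Vu [14] (thresholds for factors), Heckel, Kaufmann, Müller and Pasch [13] (hitting times for clique factors), and Ferber, Kronenberg and Luh [10] (universality for unions of cycles).

Our strategy comes instead from random topology. Kahle, Paquette and Roldán [15] relate two parallel squares when the cells between them are all present. Each parallel class then carries a percolation on a smaller cube, with independently colored vertices. A few rounds of an algorithm on this percolation leave only bounded clusters of defects, and each cluster is enclosed in a subcube of bounded dimension. We follow this plan, with tiling in place of contracting loops.

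We also borrow from [6]. The "intersection graph" of parallel layers used there is the same bond percolation as our parallel relation. The idea of joining cubes along a tree of bounded degree is theirs too. Our first two stages are versions of the standard nibble and reservoir methods.

The main new step is Lemma 4.3, which places *every* bounded face inside a bounded face that can be tiled exactly. Since the repair is made on whole faces, no parity or divisibility error has to be carried elsewhere.

We do not address Conjecture 1.6 of [6], on packing linearly many Hamilton cycles. It would also be interesting to find the best constant $M(p)$.

### Overview and organization

In Section 2 we define the parallel relation, prove two probabilistic estimates, and develop a way of cutting vertex sets into cycles of prescribed lengths. In Section 3 we give an algorithm that handles everything away from a sparse set of defects. In Section 4 we repair the defects and prove a structure theorem, from which Theorems 1.3–1.5 follow. Section 5 gives the examples showing sharpness.

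## 2. Preliminaries

We use four known results.

* **Gruslys [11].** If an induced subgraph of a cube has order a power of two, then the vertices of every sufficiently large cube can be partitioned into induced copies of it. In particular, if $H$ is admissible then $Q^k$ has an $H$-factor for all large $k$.
* **Dvořák [8].** For $d\ge2$, every path in $Q^d$ with at most $2d-3$ edges extends to a Hamilton cycle.
* **Haxell [12].** If the vertices of a graph of maximum degree at most $\Delta$ are partitioned into nonempty classes of size at least $2\Delta$, then some independent set meets every class.
* **Win [16].** Let $\Delta\ge2$ and let $\Gamma$ be a connected graph. If $\Gamma-S$ has at most $(\Delta-2)|S|+2$ components for every vertex set $S$, then $\Gamma$ has a spanning tree of maximum degree at most $\Delta$.

### 2.1. Faces and the parallel relation

Identify the vertices of $Q^n$ with $\mathbb F_2^n$, with basis $e_1,\dots,e_n$. For a set $A\subset[n]$ of *directions*, let $Q^A$ be the span of $\{e_a:a\in A\}$. A *face* is a set $F=x+Q^A$. We also call it an $A$-face and write $\operatorname{dir}F=A$. A *cell* is a vertex or an edge.

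Two disjoint faces are *separated* by some coordinate, meaning that it is constant on each of them and takes different values on the two. Two faces that meet lie in a common face whose dimension is at most the sum of theirs.

In Sections 2–4 we fix $p\in(0,1)$, an admissible $H$, and an integer $k\ge24$ such that $Q^k$ has an $H$-factor. We take $G\sim Q(n,p)$, and $G'$ denotes a supergraph of $G$. An edge or face is *open* if all its edges lie in $G'$. Constants never depend on $n$ or $G'$, and $n$ is assumed large.

Let $I=\{1,\dots,k\}$. We call $Q^{[n]\setminus I}$ the *base*, and its vertices *sites*. The *tile* of a site $y$ is $\hat y=y+Q^I$. For a set $Y$ of sites, put $\hat Y=Y+Q^I$.

**Definition 2.1.** A site $y$ is *good* if all edges of $\hat y$ lie in $G$. Adjacent sites $y,y'$ are *related* if all $2^k$ edges between $\hat y$ and $\hat y'$ lie in $G$. We then also call the base edge $yy'$ related.

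Color each good site red, green or blue, uniformly and independently, and leave the other sites uncolored. A site has any given color with probability $\rho=\frac13p^{k2^{k-1}}$, and a base edge is related with probability $q=p^{2^k}$. The states of all cells of the base are independent.

### 2.2. Rare events are sparse

A random set of vertices is *sparse* if there is a constant $L$ such that, for every fixed $R$, w.h.p. every ball of radius $R$ contains at most $L$ of its points. It is essential that $L$ does not depend on $R$. A finite union of sparse sets is sparse.

**Lemma 2.2.** *Attach independent random variables to the cells of $Q^n$. Let $D,J_1,\dots,J_m$ be disjoint sets of directions, with $|D|$ bounded and $m\le n$. For each vertex $y$ and each $s\le m$, let $X(y,s)$ be a uniformly bounded random variable determined by the cells that lie in $y+Q^{D\cup J_s}$ but not in $y+Q^D$. Then for fixed $\eta>0$, the set of $y$ with*
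$$\Big|\sum_s\big(X(y,s)-\mathbb EX(y,s)\big)\Big|\ge\eta n$$
*is sparse.*

*Proof.* Take $y_1,\dots,y_t$ in a ball of radius $R$ and in distinct $D$-faces. Discard the at most $tR$ indices $s$ for which $J_s$ contains a coordinate where the $y_i$ do not all agree. The remaining variables $X(y_i,s)$ depend on disjoint sets of cells.

If all the $y_i$ lie in the set, then each of the $t$ remaining sums deviates from its mean by at least $\eta n/2$. By Hoeffding's inequality this has probability at most $(2e^{-cn})^t$, where $c>0$ depends on neither $R$ nor $t$. There are $2^nn^{O(1)}$ choices of the $y_i$. So we may fix $t>1/c$ and take $L=t2^{|D|}$. ∎

Call a vertex *light* if its degree in $G$ is at most $n^{2/3}$. By Lemma 2.2 with $D=\emptyset$ and $J_s=\{s\}$, the light vertices form a sparse set. Let $L_0$ be its constant.

### 2.3. Quadratically many trials

Let $F$ be a face, and let $A$ be a set of at least two directions outside $\operatorname{dir}F$. A cell of $F+Q^A$ is *deep* if it is not contained in $F+Q^{\{a\}}$ for any $a\in A$.

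**Lemma 2.3.** *Fix $\theta>0$ and integers $s\ge0$, $t\ge2$. Mark the cells of $Q^n$ independently, each with probability at least $\theta$. There is a constant $\Lambda$ such that the following holds w.h.p. For every face $F$ of dimension at most $s$, and all $N_1,\dots,N_t\subset[n]$ of size at least $\Lambda\sqrt n$, there are distinct $a_i\in N_i\setminus\operatorname{dir}F$ such that every deep cell of $F+Q^{\{a_1,\dots,a_t\}}$ is marked.*

*Proof.* Fix $F$ and the $N_i$. Take a prime $\ell$ between $\Lambda\sqrt n/4t$ and $\Lambda\sqrt n/2t$. Choose disjoint $\ell$-subsets $N_i'\subset N_i\setminus\operatorname{dir}F$, and identify each with $\mathbb Z/\ell$. For $x,y\in\mathbb Z/\ell$, let $A(x,y)$ consist of the element $x+iy$ of $N_i'$ for each $i$.

Any two of these $\ell^2$ sets share at most one direction. Since $(F+Q^A)\cap(F+Q^{A'})=F+Q^{A\cap A'}$, they have no deep cell in common. We therefore have $\ell^2$ independent trials, each succeeding with probability at least some $\theta'=\theta'(\theta,s,t)>0$.

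All the trials fail with probability at most $\exp(-\theta'\Lambda^2n/16t^2)$. There are at most $3^n2^{tn}$ choices of $F$ and the $N_i$, so a large $\Lambda$ suffices. ∎

### 2.4. Flexible sets

This subsection is deterministic, and it is needed only for the statements about universality.

Let $N$ be a multiple of $4$. A *pattern of length $N$* is a set of even integers in $(0,N)$, called *cuts*, such that

* any two cuts differ by at least $4$, and
* two cuts that differ by exactly $4$ are both multiples of $4$.

A pattern is *wide* if any two cuts differ by at least $6$. Both notions are preserved by reflection, and by restriction to an interval whose endpoints are multiples of $4$. The cuts divide $[0,N]$ into consecutive *parts*. We regard a single edge as a cycle of length $2$.

**Definition 2.4.** Let $X$ be a vertex set whose size is a multiple of $4$, and let $f,g$ be vertex-disjoint open edges in $X$. The triple $(X;f,g)$ is *flexible* if the following holds for every pattern of length $|X|$. If the parts have lengths $a_1,\dots,a_h$, then $X$ can be partitioned into cycles $\gamma_1,\dots,\gamma_h$ of $G'$ with these lengths, such that $f$ is an edge of $\gamma_1$ and $g$ is an edge of $\gamma_h$.

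The triple is *weakly flexible* if this holds for all wide patterns. The set $X$ is *flexible at* an open face $B\subset X$ if $(X;f,g)$ is flexible for all disjoint edges $f,g$ of $B$.

By reflection, the order of $f$ and $g$ does not matter. If the whole vertex set belongs to a flexible triple, then $G'$ is universal, because listing the $4$-cycles first turns any list of cycle lengths into a pattern. In the same way, weak flexibility gives $6$-universality. Lemmas 2.5–2.7 also hold with "weakly flexible" throughout, by the same proofs.

**Lemma 2.5.** *Let $(X;f,g)$ and $(X';f',g')$ be flexible, with $X\cap X'=\emptyset$. If $g$ and $f'$ are opposite sides of an open square, then $(X\cup X';f,g')$ is flexible.*

*Proof.* Restrict the pattern to the two sides of the point $|X|$, and realize the restrictions in $X$ and $X'$. If $|X|$ is a cut, we are done. Otherwise, the last cycle in $X$ has a spanning path between the ends of $g$: delete $g$, or keep it if the cycle has length $2$. The same is true of the first cycle in $X'$ and $f'$. Join these two paths by the other sides of the square. ∎

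We call this operation *concatenation*.

**Lemma 2.6.** *An open face of dimension $d\ge4$ is flexible at itself.*

*Proof.* First consider an open $3$-face, with disjoint edges $f,g$ that are not antipodal. We show that this triple is flexible. The patterns of length $8$ are $\emptyset$, $\{2\}$, $\{4\}$ and $\{6\}$.

The edges $f,g$ lie in opposite squares, and these squares realize $\{4\}$. Merging the two squares along a pair of parallel sides other than $f$ and $g$ realizes $\emptyset$. Deleting the ends of $f$ leaves a $6$-cycle with one chord, and the chord is antipodal to $f$. This realizes $\{2\}$, and $\{6\}$ is symmetric.

Now let $d\ge4$, and split the face into opposite facets $B'\supset f$ and $B''\supset g$. By induction and concatenation, it suffices to find an edge of $B'$ that is disjoint from $f$ and whose translate in $B''$ is disjoint from $g$. When $d=4$ we also require that neither pair is antipodal in its facet.

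For $d\ge5$, at most $4d-6$ of the $(d-1)2^{d-2}$ edges of $B'$ are excluded. For $d=4$, each of $f$ and $g$ excludes six of the twelve edges. The two excluded sets overlap, because two edges of a $3$-cube either meet, are joined by an edge, or are antipodal. So a suitable edge exists. ∎

Say that $X$ *hangs from* a face $E$ if, for some direction $a\notin\operatorname{dir}E$, the face $E+Q^{\{a\}}$ is open and $X$ is flexible at $E+e_a$. Then $X$ also hangs from every subface of $E$.

**Lemma 2.7.** *Let $B,X_1,\dots,X_j$ be disjoint, where $B$ is an open face of dimension at least $2j+4$. Suppose each $X_i$ hangs from a face $E_i\subset B$ of dimension at least $2j+4$. Then $B\cup X_1\cup\dots\cup X_j$ is flexible at $B$.*

*Proof.* We use induction on $j$. The case $j=0$ is Lemma 2.6.

Given disjoint edges $f,g$ of $B$, split $B$ into opposite facets $B'\supset f$ and $B_3\supset g$. By symmetry, assume that $E_j$ meets $B'$. Choose a direction of $E_j\cap B'$ other than that of $f$, and split $B'$ along it into $B_1\supset f$ and $B_2$. Then $E_j$ meets both $B_1$ and $B_2$ in faces of dimension at least $2j+2\ge4$. Choose

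* an edge $g_1\subset E_j\cap B_1$ disjoint from $f$;
* an edge $g_2\subset E_j\cap B_2$;
* an edge $g_3\subset B_2$ disjoint from $g_2$, whose translate $g_3'\subset B_3$ is disjoint from $g$.

For $i<j$, the face $E_i$ meets one of $B_1,B_2,B_3$ in dimension at least $2(j-1)+4$. Add $X_i$ to one such face, and call the enlarged sets $B_1^+,B_2^+,B_3^+$. By induction, they are flexible at $B_1,B_2,B_3$ respectively. Let $g_1',g_2'$ be the translates of $g_1,g_2$ in $X_j$. Now concatenate
$$(B_1^+;f,g_1),\quad (X_j;g_1',g_2'),\quad (B_2^+;g_2,g_3),\quad (B_3^+;g_3',g).\qquad∎$$

The last lemma handles a vertex with only two usable edges. Let $S$ be a square, $v$ a vertex of $S$, and $A$ a set of directions outside $\operatorname{dir}S$. The face $S+Q^A$ is *pinched at $v$* if the two sides of $S$ at $v$ are open, and so is every edge of the face that is neither in $S$ nor incident with $v$.

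**Lemma 2.8.** *Let $Y=S+Q^A$ be pinched at $v$, with $|A|\ge9$, and let $c\in A$. Then $Y$ is weakly flexible at $v+e_c+Q^{A\setminus\{c\}}$. If $S$ is open, then $Y$ is flexible at that face.*

*Proof.* Choose coordinates so that the vertices of $S$ are $v=0$, $u=e_1$, $w=e_2$ and $z=e_1+e_2$. If $S$ is not open, we consider only wide patterns.

*Step 1: if $|A|\ge7$, then $(Y;f^*,g^*)$ is flexible for some edges $f^*,g^*\subset u+Q^A$.*

Name seven of the directions of $A$ as $3,\dots,9$. Put $Y_0=S+Q^{A\setminus\{9\}}$, $y_1=u+e_3+e_4$ and $y_*=y_1+e_5$.

For each $t\in\{4,6,8,10\}$ there is a path of length $t-2$ from $y_1$ to $u$. To obtain it, flip $(t-4)/2$ of the coordinates $6,7,8$, then flip $3$ and $4$, and then undo the first flips. Precede this path by $y_*$. Continue it through $v$ and $w$, and finally to $z$ if $S$ is open, or to $w+e_3$ otherwise.

The resulting path has at most $12$ edges, and $\dim Y_0\ge8$. By Dvořák's theorem it extends to a Hamilton cycle of $Y_0$. Deleting the edge $y_*y_1$ leaves a Hamilton path $y_1,y_2,\dots,y_*$ with
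$$(y_{t-1},y_t,y_{t+1})=(u,v,w).$$
Its edges at $u,v,w$ were prescribed, so all its edges are open.

This path and its translate by $e_9$ form a ladder spanning $Y$, with rungs $\{y_i,y_i+e_9\}$. Every edge of the ladder is open, except possibly rung $t$. Let $f^*$ and $g^*$ be the first and last rungs. They do not depend on $t$.

A pattern divides the ladder into shorter ladders, with a cut at $2i$ separating rung $i$ from rung $i+1$. The boundary cycle of each shorter ladder uses only its first and last rungs. So the pattern is realized if, for some $t$, neither $2t-2$ nor $2t$ is a cut.

Otherwise the pattern meets each of $\{6,8\}$, $\{10,12\}$, $\{14,16\}$ and $\{18,20\}$. A cut in $\{2t-2,2t\}$ rules out a cut at $2t+2$, so $12$, $16$ and $20$ are cuts. The pattern is then not wide, and hence $S$ is open. Take $t=8$. The two parts between $12$ and $20$ occupy the rungs at $u,v,w,z$, and we realize them by $S$ and $S+e_9$ instead.

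*Step 2.* Let $f,g$ be disjoint edges of $v+e_c+Q^{A\setminus\{c\}}$. They are separated by some coordinate $b\in A\setminus\{c\}$, and we may assume that $x_b=0$ on $f$. Split $Y$ into
$$Y_1=\{x_b=0,\ x_c=1\},\qquad Y_2=\{x_b=x_c=0\},\qquad Y_3=\{x_b=1\}.$$
The faces $Y_1$ and $Y_3$ are open, and Step 1 gives a flexible triple $(Y_2;f^*,g^*)$. The edges $f^*+e_c$ and $g^*+e_b$ lie in $u+Q^A$, so they are disjoint from $f$ and $g$. Concatenate $(Y_1;f,f^*+e_c)$, $(Y_2;f^*,g^*)$ and $(Y_3;g^*+e_b,g)$. ∎

## 3. Parallel tiling algorithm

We start with the partition of $Q^n$ into tiles. Most tiles are not open. However, if $F$ is a base face whose edges are all related, then $\hat F$ can be cut the other way, into the open faces $x+F$ with $x\in Q^I$. The algorithm covers the uncolored sites by such faces.

Put $r=2^{k+1}+4$, and fix $K>r$ with $2^r/(2^K-2^r)\le\rho/2$. Put
$$\sigma=q^{K2^{K-1}}\rho^{2^K-1},\qquad \beta=\sigma4^{-K}/20.$$
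A *block* is a $K$-dimensional base face whose edges are all related and which contains an $r$-dimensional face of good sites.

**Lemma 3.1.** *If $F$ is a block, then $\hat F$ has an $H$-factor, and $\hat F$ is flexible at $\hat y$ for some good site $y\in F$.*

*Proof.* The first claim holds because each $x+F$ is an open face of dimension $K\ge k$.

For the second, let $F_0\subset F$ be an $r$-dimensional face of good sites, so that $\hat F_0$ is open. Partition $F$ into faces $F_0,F_1,\dots,F_{K-r}$, where $F_i$ is the translate of $F_0\cup\dots\cup F_{i-1}$ in a new direction.

Fix $x\in Q^I$. By Lemma 2.7 with $j\le1$ and downward induction on $i$, the set $x+(F_i\cup\dots\cup F_{K-r})$ is flexible at $x+F_i$, and so it hangs from $x+F_{i-1}$. In particular, $x+(F\setminus F_0)$ hangs from $x+F_0$. Lemma 2.7 with $j=2^k$ now shows that $\hat F$ is flexible at $\hat F_0$. ∎

### 3.1. Stage 1: covering almost everything

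Take disjoint sets $D_1,D_2,\dots$ of $K$ base directions each. Initially all sites are unused.

**Round $i$.** Select every $D_i$-face that has all its edges related, has all its sites unused, and consists of an $r$-dimensional face of red sites together with uncolored sites. Declare the sites of the selected faces used.

The selected faces are disjoint blocks. The procedure is invariant under translations. So the probability $b_i$ that a site is uncolored and unused after round $i$ does not depend on the site. Neither does the probability $\rho_i$ that it is red and unused.

**Lemma 3.2.** *We have $b_i\to0$ as $i\to\infty$, and $b_i$ does not depend on $n$.*

*Proof.* The status of a site after round $i$ is determined by the $(D_1\cup\dots\cup D_i)$-face through it. This proves the second claim. It also shows that, before round $i$, the sites of a $D_i$-face have statuses that are independent of each other and of the edges of that face.

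Each selected block uses $2^r$ red sites and $2^K-2^r$ uncolored sites. Hence
$$\rho-\rho_i=\frac{2^r}{2^K-2^r}(b_0-b_i)\le\rho/2.$$
Given a site, fix an $r$-dimensional subface of its $D_i$-face that avoids it. Considering only this position for the red sites gives
$$b_{i-1}-b_i\ge q^{K2^{K-1}}(\rho/2)^{2^r}\,b_{i-1}^{\,2^K-2^r}.$$
So the decreasing sequence $b_i$ cannot have a positive limit. ∎

Stop after a constant number of rounds, once $b_i\le\beta$. Let $D$ be the union of the sets $D_i$ that were used. The uncolored sites that remain unused are called *leftover*.

### 3.2. Stage 2: reduction to sparse defects

Choose disjoint sets $J_1,\dots,J_m$ of $K$ base directions each, outside $D$, with $m=n/K-O(1)$. An *option* for a site $y$ is a face $y+Q^{J_s}$ whose edges are all related and whose sites other than $y$ are all green. Each $s$ gives an option with probability $\sigma$, and every option is a block.

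Put $d=\rho qn$. A site $y$ is *typical* if all of the following hold, and is a *defect* otherwise.

* (a) It has at least $\sigma m/2$ options.
* (b) The set $\bigcup_s(y+Q^{J_s})\setminus\{y\}$ contains at most $2^{K+1}\beta m$ leftover sites.
* (c) It is related to between $0.9d$ and $1.1d$ blue sites, and to at most $4d$ good sites.

Apply Lemma 2.2 in the base, using our set $D$ for (b) and the empty set for (a) and (c). It shows that the defects form a sparse set. From now on $L$ denotes its constant.

An *$R$-cover* is a family of disjoint base faces of dimension at most $R$, such that every defect lies in one of the faces and every face contains a defect. Sites in these faces are *covered*. For fixed $R$ and $R'$, sparseness implies the following w.h.p.
$$\text{For every $R$-cover, at most $L$ of its faces meet any ball of radius $R'$.}\tag{3.1}$$

**Lemma 3.3.** *Fix $R$. With high probability, for every $R$-cover, the uncovered sites can be partitioned into single good sites and blocks that contain no blue site.*

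*Proof.* Keep the blocks from Stage 1 that contain no covered site, and discard the others. Let $U$ be the set of uncolored sites that are neither covered nor in a kept block. Each site of $U$ is typical, and is either leftover or in a discarded block. By (3.1), a ball of radius $K$ contains $O(1)$ covered sites and $O(1)$ sites of discarded blocks.

The options for a site $y\in U$ meet pairwise only in $y$. So at least $\sigma m/3$ of them contain no covered site. Form a graph whose vertices are these pairs $(y,F)$. Join $(y,F)$ to $(y',F')$ when $y\ne y'$ and $F\cap F'\neq\emptyset$.

A common site $u$ of $F$ and $F'$ is green and uncovered, and hence typical. Given $u$, the pair $(y',F')$ is determined by $y'$. By (b), there are at most $2^{K+1}\beta m+O(1)$ choices for $y'$. The maximum degree is therefore at most
$$2^K\big(2^{K+1}\beta m+O(1)\big)\le\sigma m/6 .$$
Haxell's theorem gives disjoint options, one for each $y\in U$. They avoid the kept blocks, which contain no green site. Every remaining uncovered site is good. ∎

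### 3.3. Stage 3: joining the pieces

A *port* of a set $Y$ of sites is a good typical site $y\in Y$ such that $\hat Y$ is flexible at $\hat y$. A *weak port* is defined in the same way, using weak flexibility.

**Theorem 3.4.** *Fix $R$. With high probability, the following holds for every supergraph $G'$ and every $R$-cover $\mathcal P$.*

1. *If $\hat P$ has an $H$-factor for each $P\in\mathcal P$, then $G'$ has an $H$-factor.*
2. *If each $P\in\mathcal P$ has a weak port, then $G'$ is $6$-universal.*
3. *If each $P\in\mathcal P$ has a port, then $G'$ is universal.*

*Proof.* Part (1) follows from Lemmas 3.1 and 3.3. We prove (3). The proof of (2) is the same.

Let $\Gamma$ be the graph on the uncovered blue sites whose edges are the related pairs. By (c), its maximum degree is at most $1.1d$. By (c) and (3.1), every typical site is related to at least $0.8d$ vertices of $\Gamma$. Every site has an uncovered neighbor, and so lies within Hamming distance $2$ of $\Gamma$.

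We claim that every partition of $V(\Gamma)$ into two nonempty sets is crossed by at least $0.4d$ edges. Follow a path in the base from one set to the other, and replace each of its sites by a nearest vertex of $\Gamma$. This gives vertices $y,y'$ on opposite sides at distance at most $5$. Let $F$ be the smallest face containing them.

Let $N_1$ and $N_2$ be the sets of directions leading from $y$ and $y'$, respectively, to related blue sites. Apply Lemma 2.3 in the base, marking blue sites and related edges. We obtain $a\in N_1$, $b\in N_2$ and a path
$$y,\quad y+e_a,\quad y+e_a+e_b,\ \dots,\ y'+e_a+e_b,\quad y'+e_b,\quad y'$$
of blue sites and related edges, whose middle segment lies in $F+e_a+e_b$.

Remove $a$ and $b$ from both sets and repeat. This produces at least $0.44d$ internally disjoint paths. By (3.1), only $O(1)$ of them contain a covered site. This proves the claim.

It follows that $\Gamma$ is connected, and that $\Gamma-S$ has at most $1.1|S|/0.4<3|S|$ components for every nonempty $S$. By Win's theorem, $\Gamma$ has a spanning tree of maximum degree at most $5$.

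By Lemma 3.3, the sites outside $\Gamma$ are partitioned into *pieces*: faces of $\mathcal P$, uncovered blocks, and uncovered single good sites. Each piece has a port, by hypothesis, Lemma 3.1 and Lemma 2.6 respectively. Choose one port in each piece.

Each port is related to at least $0.8d$ vertices of $\Gamma$, and each vertex of $\Gamma$ is related to at most $4d$ ports. By Hall's theorem, we can assign each port to a related vertex of $\Gamma$ so that no vertex receives more than five. If the port of a piece $Y$ is assigned to $y$, then $\hat Y$ hangs from $\hat y$.

Root the spanning tree, and apply Lemma 2.7 at each vertex, working from the leaves to the root. At most ten sets hang from each tile, and $k\ge24$. So the whole vertex set is flexible at the tile of the root. ∎

## 4. Structure theorem for general $p$

It remains to construct a cover to which Theorem 3.4 applies. For this we need only a little information near each light vertex.

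**Definition 4.1.** There are three kinds of *atom* in $G'$. Each has a set of directions, called its *exits*.

* A *point* is a single vertex $x$. A direction $a$ is an exit if $\{x,x+e_a\}$ is open.
* An *$H$-atom* is a copy $H'$ of $H$ in $G'$ that contains a light vertex. A direction $a$ not used by $H'$ is an exit if $H'+e_a\subset G'$.
* A *corner* is a square $S$ with a distinguished light vertex $v$, its *apex*, such that the two sides at $v$ are open. A direction $a\notin\operatorname{dir}S$ is an exit if the seven edges of $S+Q^{\{a\}}$ that are neither in $S$ nor incident with $v$ are open.

**Theorem 4.2.** *There is a constant $\Lambda=\Lambda(p,H)$ such that the following holds w.h.p. Let $G'$ be any supergraph of $G$, and suppose that its vertex set is partitioned into atoms, each with at least $\Lambda\sqrt n$ exits.*

1. *If every atom is a point or an $H$-atom, then $G'$ has an $H$-factor.*
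2. *If every atom is a point or a corner, then $G'$ is $6$-universal.*
3. *If every atom is a point or a corner whose square is open, then $G'$ is universal.*

Call a base face $P$ a *patch* if it satisfies the corresponding hypothesis of Theorem 3.4. Thus $\hat P$ has an $H$-factor in case (1), $P$ has a weak port in case (2), and $P$ has a port in case (3).

**Lemma 4.3.** *For every $s$ there are constants $\varphi(s)$ and $\Lambda_s$ such that the following holds w.h.p. For every $G'$ and every partition as in Theorem 4.2 with $\Lambda\ge\Lambda_s$, each base face of dimension at most $s$ lies in a patch of dimension at most $\varphi(s)$.*

*Proof.* Let $F$ be such a face. We first enlarge $\hat F$ to a face $C$ that is a union of atoms. As long as some atom meets the current face without lying in it, pass to the smallest face containing both. Each step adds at most $\max(|H|,2)$ dimensions and takes in a new atom that contains a light vertex. After $L_0+1$ steps we would have $L_0+1$ light vertices in a face of bounded dimension. So w.h.p. the process always stops within $L_0$ steps.

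Now apply Lemma 2.3 to $C$, marking all vertices and the edges of $G$. It gives a set of directions outside $\operatorname{dir}C$,
$$A=A_0\sqcup\bigsqcup_{X}A_X,$$
where $X$ runs over the atoms in $C$, such that

* $A_X$ consists of $k$ exits of $X$;
* $|A_0|=4|C|+L+6$;
* every deep edge of $C+Q^A$ lies in $G$.

The size of $A$ is bounded in terms of $s$, so a single constant $\Lambda_s$ suffices. Since $I\subset\operatorname{dir}C$, we have $C+Q^A=\hat P$ for a base face $P\supset F$ of dimension at most some $\varphi(s)$. We show that $P$ is a patch.

For $x\in C$, every edge of the *fiber* $x+Q^A$ that is not incident with $x$ is deep, and hence open. Also, every edge of $X+Q^{A_X}$ is either deep or contained in $X+Q^{\{a\}}$ for an exit $a$ of $X$. Therefore $X+Q^{A_X}$ is

* an open $k$-dimensional face, if $X$ is a point;
* partitioned into translates of $H'$ that lie in $G'$, if $X$ is an $H$-atom $H'$;
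* pinched at the apex, if $X$ is a corner.

*Case (1).* Each set $X+Q^{A_X}$ has an $H$-factor. For $x\in X$, the rest of the fiber of $x$ is a disjoint union of $A_X$-faces that avoid $x$. These are open copies of $Q^k$, so $\hat P$ has an $H$-factor.

*Cases (2) and (3).* In case (2), read "flexible" as "weakly flexible". Fix distinct $a,b\in A_0$, and put
$$A'=A\setminus\{a,b\},\qquad B=C+e_a+e_b+Q^{A'}.$$
All edges of $B$ are deep. We will hang the rest of $\hat P$ from $B$.

Let $x$ be a vertex of an atom $X\subset C$. List $A\setminus(A_X\cup\{b\})$ as $a_1,\dots,a_h$, with $a_h=a$, and put
$$F_i(x)=x+e_{a_i}+Q^{A_X\cup\{a_1,\dots,a_{i-1}\}},\qquad F'(x)=x+e_b+Q^{A'}.$$
The fiber of $x$ is the disjoint union of
$$x+Q^{A_X},\quad F_1(x),\ \dots,\ F_h(x),\quad F'(x),\quad B(x):=x+e_a+e_b+Q^{A'}.$$
All but the first of these faces avoid $x$. So they are open, and so are the edges between them. Moreover,
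$$F_i(x)+e_{a_{i+1}}\subset F_{i+1}(x),\qquad F_h(x)+e_b=F'(x)+e_a=B(x).$$

Let $v$ be the apex of $X$, or its only vertex. By Lemma 2.8 or Lemma 2.6, the set $X+Q^{A_X}$ is flexible at a facet of $v+Q^{A_X}$ that avoids $v$. Hence it hangs from a face of dimension $k-1$ in $F_1(v)$. We attach it there.

For each $x\in C$, apply Lemma 2.7 with $j\le1$ successively to $F_1(x),\dots,F_h(x)$. It shows that their union, together with the attached set if there is one, hangs from $B(x)$. The face $F'(x)$ also hangs from $B(x)$.

We have now partitioned $\hat P\setminus B$ into $2|C|$ sets, each hanging from a face of $B$ of dimension $|A'|\ge4|C|+4$. By Lemma 2.7, $\hat P$ is flexible at $B$.

Finally, $B$ is a union of more than $L$ tiles, all of whose edges lie in $G$. Its dimension is bounded, so by sparseness one of the corresponding sites is typical. That site is the required port. ∎

*Proof of Theorem 4.2.* We may assume that $\varphi$ is increasing and that $\varphi(s)\ge s$. Put
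$$s_1=\varphi(0),\qquad s_{j+1}=\varphi(2s_j),\qquad R=s_{2L},\qquad \Lambda=\max_{s\le R}\Lambda_s .$$
Assume that the conclusion of Lemma 4.3 holds for all $s\le R$, and that every ball of radius $R$ contains at most $L$ defects.

We maintain a partition of the defects into classes, where each class of size $j$ is enclosed in a patch of dimension at most $s_j$. Begin with classes of size one.

Suppose that the patches of two classes, of sizes $i$ and $j$, intersect. Then they lie in a face of dimension at most $s_i+s_j\le2s_{i+j-1}$, and hence in a patch of dimension at most $s_{i+j}$. Merge the two classes and give them this patch.

No class ever exceeds size $L$. Indeed, the first one to do so would have size at most $2L$, and so would lie in a face of dimension at most $R$. Each merger reduces the number of classes, so the process ends with disjoint patches. They form an $R$-cover, and Theorem 3.4 applies. ∎

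To deduce the main theorems we use the following estimate, valid for fixed $\theta\in(0,1)$:
$$\mathbb P\big[\operatorname{Binomial}(n-O(1),\theta)\le n^{2/3}\big]\le(1-\theta)^ne^{o(n)}.\tag{4.1}$$
A vertex that is not light is a point with more than $n^{2/3}\ge\Lambda\sqrt n$ exits. So it suffices to place the light vertices in disjoint atoms with enough exits.

*Proof of Theorem 1.5.* Part (2) is Theorem 4.2 with every atom a point.

For part (1), fix $M_0$ with $2(1-p^7)^{M_0}<1$. Consider a vertex $v$ and $M_0$ disjoint pairs of directions. They determine $M_0$ squares at $v$. For each of these squares and each direction $a$ outside all the pairs, consider the seven edges in the definition of an exit. These sets of seven edges are pairwise disjoint.

By (4.1), the probability that each of the $M_0$ squares has at most $n^{2/3}$ exits in $G$ is at most $(1-p^7)^{M_0n}e^{o(n)}$. There are $2^nn^{O(1)}$ choices of $v$ and the pairs, so w.h.p. this never happens.

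Put $M=2(M_0+4L_0)$, and let $G'$ have minimum degree at least $M$. We choose disjoint corners for the light vertices one at a time, so that no corner contains a light vertex other than its apex.

At a light vertex $v$, pair up $M$ open edges. This gives $M_0+4L_0$ corners that meet only in $v$. There are at most $L_0$ light vertices within distance $4$ of $v$. So at most $4L_0$ of these corners meet an earlier corner or another light vertex. One of the remaining corners has more than $n^{2/3}$ exits, and we choose it.

Make all other vertices points, and apply Theorem 4.2(2). ∎

*Proof of Theorem 1.3.* By monotonicity we may assume $p<1$. By (4.1), the expected number of light vertices is at most $(2(1-p))^ne^{o(n)}=o(1)$. Apply Theorem 1.5(2) with $G'=G$. ∎

*Proof of Theorem 1.4.* Let $E$ be the larger of $7$ and the number of edges of $H$. By continuity, we can fix $p<1/2$ with
$$2(1-p)(1-p^E)<1.\tag{4.2}$$
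Put $G=Q_p$. The vertices of even weight are isolated independently, each with probability $(1-p)^n$. So w.h.p. $G$ has an isolated vertex, and then $Q_{\tau_H}$, $Q_{\tau_2}$ and $Q_{\tau_{C_4}}$ are supergraphs of $G$.

We claim that w.h.p. every light vertex $v$ has the following properties.

* There is no other light vertex within distance $2|H|$ of $v$.
* For every copy $H'$ of $H$ in $Q^n$ through $v$, more than $n^{2/3}$ directions $a$ not used by $H'$ satisfy $H'+e_a\subset G$.
* Every square with apex $v$ has more than $n^{2/3}$ exits in $G$.

For each property there are $2^nn^{O(1)}$ configurations to check. In the first, we ignore the possible edge between the two vertices. In the other two, the edges involved are not incident with $v$, and they are distinct for distinct $a$. By (4.1), in each case the probability that $v$ is light and the configuration violates the property is at most $(1-p)^n(1-p^E)^ne^{o(n)}$. The claim follows from (4.2).

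For each light vertex $v$, choose a copy of $H$ through $v$ in part (1), a corner with apex $v$ in part (2), and an open square with apex $v$ in part (3). These exist by the definition of the stopping time. By the claim, they are disjoint atoms with more than $n^{2/3}$ exits. Make all other vertices points, and apply Theorem 4.2. ∎

## 5. Below the thresholds

We close with three obstructions. The first shows that parts (2) and (3) of Theorem 1.4 concern different times.

**Proposition 5.1.** *With high probability, $\tau_2<\tau_{C_4}$.*

*Proof.* Take $p=\frac12+\frac{2\log n}n$. For fixed $j$, a vertex has degree $j$ with probability $\Theta(n^{j-4}2^{-n})$. So w.h.p. the minimum degree of $Q_p$ is at least $2$.

Let $X$ count the vertices of degree $5$ that lie in no $4$-cycle. Given the five edges at such a vertex, it suffices that twenty further edges be absent. Hence $\mathbb EX=\Theta(n)$.

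The events for two vertices at distance greater than $4$ are independent. For two distinct vertices that are closer, the joint probability is at most $n^{O(1)}4^{-n}$. So $\operatorname{Var}X\le\mathbb EX+o(1)$, and $X>0$ w.h.p. ∎

The other two concern the degree conditions in Theorem 1.5.

**Proposition 5.2.** *Fix $0<p<1/2$. There is $c>0$ such that w.h.p. $G\sim Q(n,p)$ has a supergraph with minimum degree $\lfloor c\sqrt n\rfloor$ and no $C_4$-factor.*

*Proof.* Choose $c$ with $2(1-p)^{1+c^2}>1$, and put $j=\lfloor c\sqrt n\rfloor$. For a vertex $v$, let $W_v$ be the set of edges $\{v+e_a,\,v+e_a+e_b\}$ with distinct $a,b\le j$.

With probability at least $(1-p)^{(1+c^2)n}$, the vertex $v$ is isolated and $W_v$ is disjoint from $G$. There are at least $2^n/n^4$ vertices at pairwise distance at least $5$, and for them these events are independent. So w.h.p. the event occurs for some $v$.

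Delete from $Q^n$ the edges of $W_v$ and the edges at $v$ in directions greater than $j$. The result is a supergraph with minimum degree $j$ in which $v$ lies in no $4$-cycle. ∎

**Proposition 5.3.** *For every $M\ge1$ there is $p>0$ such that w.h.p. $G\sim Q(n,p)$ has a supergraph with minimum degree $M$ and no perfect matching. In particular, this supergraph is not Hamiltonian.*

*Proof.* Put $t=\binom{2M}M$, and choose $p$ with $2(1-p)^t>1$. Consider the $[2M]$-faces whose fixed coordinates have even sum. Their middle layers lie in one class of the bipartition of $Q^n$. So, independently for each such face, its middle layer consists of isolated vertices with probability $(1-p)^{tn}$. With high probability this happens for some face.

Delete from $Q^n$ all edges at this middle layer, except those leading to the layer below it in the same face. The result is a supergraph with minimum degree $M$ in which $t$ vertices have only $\binom{2M}{M-1}<t$ neighbors. ∎
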